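\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\AG}{A(\Gamma)}
\newcommand{\AGcpt}{A(\Gamma)^{\Sigma}}
\newcommand{\XG}{X^{n}(\Gamma)}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\volD}{\mathrm{vol}_{\mathcal{D}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title{Kuga varieties and the ideal of Siegel cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ma's theorem that identifies
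the log canonical ring of a compactified $n$-fold Kuga variety of genus $g\geq 2$
with the ring of Siegel modular forms of weight divisible by $g+n+1$.
The pole order at the boundary is bounded first for cusp forms,
and then for all modular forms because the cusp forms make up a nonzero ideal.
As a result, the ring isomorphism holds for every partial compactification
that is smooth in codimension $1$.
\end{abstract}

\maketitle

%%%%% Introduction

\section{Introduction}\label{sec: intro}

The aim of this note is to simplify the proof of a theorem of Ma \cite{Ma}
on the boundary behavior of pluricanonical forms on universal abelian varieties.
We fix a lattice $\Lambda$ of rank $2g\geq 4$ with a nondegenerate integral symplectic form,
a subgroup $\Gamma<\Sp(\Lambda)$ of finite index, and an integer $n\geq 1$.
They determine the Siegel modular variety ${\AG}$
and the $n$-fold Kuga family $f\colon {\XG}\to{\AG}$,
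both normal and quasi-projective.
The group $\Gamma$ may have torsion and may contain $-1$.
We write $M_{k}(\Gamma)\supset S_{k}(\Gamma)$ for the spaces of
modular forms and cusp forms of weight $k$, and put
\begin{equation*}
w=g+n+1.
\end{equation*}
Varieties are irreducible,
and pluricanonical forms on a singular variety are taken on its regular locus.
The basic dictionary is the following (\cite[Theorem 1.1]{Ma}).

\begin{theorem}[\S \ref{sec: proof 1.1}]\label{thm: interior}
There is a natural isomorphism $F\mapsto \omega_{F}$ of graded rings
\begin{equation}\label{eqn: interior}
\bigoplus_{m\geq0} M_{wm}(\Gamma) \simeq
\bigoplus_{m\geq0}H^0({\XG}, K_{{\XG}}^{\otimes m}).
\end{equation}
For any smooth projective model $X$ of ${\XG}$, it restricts to
\begin{equation}\label{eqn: canonical}
S_{w}(\Gamma)\simeq H^{0}(X, K_{X}).
\end{equation}
\end{theorem}

The isomorphism \eqref{eqn: canonical} goes back to
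Shioda \cite{Shi} and Shokurov \cite{Sho} in genus $1$,
and to Hatada \cite{Ha} for torsion-free subgroups of $\Sp(2g, \Z)$.

Our real concern is the main result of \cite{Ma}, Theorem 1.2 there.
We prove it under fewer hypotheses.

\begin{theorem}[\S \ref{sec: proof 1.2}]\label{thm: main}
Let $X\supset{\XG}$ be a complex analytic variety, smooth in codimension $1$,
in which ${\XG}$ is Zariski open.
Let $\Delta_{X}$ be the sum of the codimension $1$ components of $X-{\XG}$.

(1) The map $F\mapsto\omega_{F}$ is an isomorphism
\begin{equation}\label{eqn: log}
\bigoplus_{m\geq0} M_{wm}(\Gamma) \simeq
\bigoplus_{m\geq0}H^0(X, K_{X}^{\otimes m}(m\Delta_{X})).
\end{equation}

(2) For every $m\geq 1$ it restricts to an injection
\begin{equation}\label{eqn: cusp}
S_{wm}(\Gamma)\hookrightarrow H^0(X, K_{X}^{\otimes m}((m-1)\Delta_{X})).
\end{equation}

(3) Suppose that $X$ is compact and that $f$ extends to a morphism $f\colon X\to{\AGcpt}$,
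where ${\AGcpt}$ is a toroidal compactification with boundary $\Delta_{A}$.
Suppose also that each irreducible component of $\Delta_{A}$ has a point $y$ such that
$(X, (1-m^{-1})\Delta_{X})$ is Kawamata log terminal near $f^{-1}(y)$.
Then \eqref{eqn: cusp} is bijective.
\end{theorem}

In \cite{Ma} the morphism $X\to{\AGcpt}$ is required for (1) and (2) as well,
and each component of $\Delta_{X}$ is required to dominate a component of $\Delta_{A}$.
Compactifications of that kind were constructed by
Poon, Salvati Manni and Sankaran \cite{PSS}
in their determination of the Kodaira dimension of $X^{n}(\Sp(2g, \Z))$.
As they point out, the dominance condition tends to be lost when the boundary is blown up.

Ma's proof is local at the boundary.
It extends the bundle of modular forms over ${\AGcpt}$,
estimates the growth of Petersson integrals at the boundary divisors over cusps of every corank,
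and transports the estimate to $X$ by means of a local normal form for $X\to{\AGcpt}$.
For algebraic $X$, another approach to \eqref{eqn: log} is through
the smooth toroidal compactifications of the Kuga family itself
and their logarithmic differentials (\cite[Chapter VI]{FC}).

We use neither.
A cusp form $F$ of weight $wm$ has bounded Petersson norm, and ${\AG}$ has finite volume.
So $|\omega_{F}|^{2/m}$ is integrable on the whole of ${\XG}$,
and $\omega_{F}$ has order $>-m$ along any boundary divisor whatever.
This is (2).
Now fix one cusp form $G\neq0$, of weight $wl$ say.
For an arbitrary $F\in M_{wm}(\Gamma)$ all the products $F^{N}G$ are cusp forms, whence
\begin{equation*}
N\ord(\omega_{F})+\ord(\omega_{G}) > -(Nm+l).
\end{equation*}
Letting $N\to\infty$ we get $\ord(\omega_{F})\geq -m$, which is (1).
Thus (1) and (2) need no asymptotic estimate and no compactification of ${\AG}$.
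For (3) we need only the classical chart of ${\AGcpt}$ at a cusp of corank $1$,
which involves no choice of fan.

Several ingredients are borrowed.
The comparison of the $L^{2/m}$ norm with the Petersson norm,
and the use of the klt condition to obtain integrability, are Ma's ideas.
Our proof of Theorem \ref{thm: interior} is essentially his, written in coordinates.
The relation between $L^{2/m}$ integrability and pole order is due to Sakai \cite{Sa},
who also compared integrable forms with logarithmic ones.
Multiplying by a cusp form to gain vanishing at the boundary is a familiar device,
as in the low weight cusp form trick of \cite{GHS}.
What we add is the observation that the products $F^{N}G$
make the boundary analysis unnecessary.

In \S \ref{sec: prelim} we collect the classical facts that we quote,
and in \S \ref{sec: criterion} we prove three short statements on integrability.
Theorems \ref{thm: interior} and \ref{thm: main} are proved
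in \S \ref{sec: proof 1.1} and \S \ref{sec: proof 1.2}.
No result of \cite{Ma} is assumed.

%%%%% Preliminaries

\section{Preliminaries}\label{sec: prelim}

This section fixes coordinates and recalls standard material on cusp forms.
If $\omega=\varphi\,(ds_{1}\wedge\cdots\wedge ds_{d})^{\otimes m}$
is an $m$-canonical form on a complex manifold, $m\geq1$,
we denote by $|\omega|^{2/m}$ the product of $|\varphi|^{2/m}$
with the Lebesgue measure of the coordinates $s_{i}$.
This measure is independent of the coordinates.

\subsection{Kuga family}\label{ssec: Kuga}

Choose a symplectic basis of $\Lambda_{\Q}$.
Then $\Lambda$ is a lattice in $\Q^{2g}$,
the group $\Gamma$ is commensurable with $\Gamma_{g}=\Sp(2g, \Z)$,
and ${\AG}={\D}/\Gamma$ where ${\D}$ is the Siegel upper half space of genus $g$.
For $\tau\in{\D}$ consider the real linear isomorphism
\begin{equation*}
\iota_{\tau}\colon \R^{g}\oplus\R^{g}\to\C^{g}, \qquad (a, b)\mapsto a-\tau b.
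\end{equation*}
It multiplies volumes by $\det\im\tau$.
For $\gamma=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)\in\Sp(2g, \R)$
we have $\iota_{\gamma\tau}\circ\gamma={}^{t}(C\tau+D)^{-1}\iota_{\tau}$,
and we put $j(\gamma, \tau)=\det(C\tau+D)$.

The Kuga family ${\XG}$ is the quotient of ${\E}={\D}\times(\C^{g})^{n}$
by the properly discontinuous action of $\tilde{\Gamma}=\Lambda^{n}\rtimes\Gamma$ given by
\begin{equation*}
(\lambda, \gamma)\cdot(\tau, (z_{i})_{i}) =
\bigl(\gamma\tau, \: ({}^{t}(C\tau+D)^{-1}z_{i}+\iota_{\gamma\tau}(\lambda_{i}))_{i}\bigr).
\end{equation*}
Let $d\tau$ and $dz$ be the standard top forms on ${\D}$ and $(\C^{g})^{n}$,
and let $\eta=d\tau\wedge dz$.
Since $\gamma^{\ast}d\tau=j(\gamma, \tau)^{-g-1}d\tau$, we have
\begin{equation}\label{eqn: eta}
(\lambda, \gamma)^{\ast}\eta=j(\gamma, \tau)^{-w}\eta.
\end{equation}
The invariant measure ${\volD}=(\det\im\tau)^{-g-1}|d\tau|^{2}$ descends to ${\AG}$.
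The volume of ${\AG}$ is finite,
by Siegel's theorem for $\Gamma_{g}$ (see \cite{Kl}) and commensurability.

\subsection{Cusps of corank $1$}\label{ssec: chart}

Write
\begin{equation*}
\tau=\begin{pmatrix}\tau' & u\\ {}^{t}u & t\end{pmatrix}, \qquad
\rho={}^{t}(\im u)(\im\tau')^{-1}(\im u),
\end{equation*}
with $t\in\C$, so that $\det\im\tau=(\im t-\rho)\det\im\tau'$.
The unipotent elements of $\Gamma$ that merely translate $t$ form a group $h\Z$ with $h>0$.
Put $q=\exp(2\pi i t/h)$ and
\begin{equation*}
{\B}=\{ \, (\tau', u, q) \mid \im\tau'>0, \; |q|<\exp(-2\pi\rho/h) \, \}.
\end{equation*}
The hypersurface ${\B}_{0}=\{ q=0 \}$ of ${\B}$ is connected,
and ${\D}/h\Z={\B}-{\B}_{0}$.
Clearly
\begin{equation}\label{eqn: det}
\det\im\tau\to\infty \quad \textrm{as we approach any point of } {\B}_{0}.
\end{equation}

We need one property of a toroidal compactification ${\AGcpt}$,
which is part of its construction (\cite[Chapter III, \S\S 5--6]{AMRT}).
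It holds for every choice of symplectic basis.

\begin{itemize}
\item[(T)]
The projection ${\B}-{\B}_{0}\to{\AG}$ extends to a holomorphic map $p\colon{\B}\to{\AGcpt}$.
Near each point of ${\B}_{0}$ it is the quotient by a finite group,
and $p({\B}_{0})$ is a dense subset of an irreducible component of $\Delta_{A}$.
\end{itemize}

\subsection{Cusp forms}\label{ssec: cusp forms}

An element of $M_{k}(\Gamma)$ is a holomorphic function $F$ on ${\D}$
such that $F|\gamma=F$ for all $\gamma\in\Gamma$,
where $(F|\gamma)(\tau)=j(\gamma, \tau)^{-k}F(\gamma\tau)$.
A change of symplectic basis replaces $F$ by $F|\gamma$ with $\gamma\in\Sp(2g, \Q)$.
The pointwise Petersson norm
\begin{equation*}
\|F\|=|F|\cdot(\det\im\tau)^{k/2}
\end{equation*}
is multiplicative in $F$ and satisfies $\| F|\gamma \|(\tau)=\|F\|(\gamma\tau)$.

By the Koecher principle (\cite{Fr}, \cite{BB}), $F$ extends holomorphically to ${\B}$.
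Its restriction to ${\B}_{0}$ is its image under the Siegel operator $\Phi$.
Thus $F$ is a cusp form exactly when $F|_{{\B}_{0}}=0$ for every symplectic basis of $\Lambda_{\Q}$.
In particular, \textit{the cusp forms are an ideal in the ring of modular forms}.
The next lemma is also classical.

\begin{lemma}\label{lem: cusp}
(1) If $F$ is a cusp form, then $\|F\|$ is bounded.

(2) There exists a nonzero $G\in S_{wl}(\Gamma)$ for some $l\geq1$.
\end{lemma}

\begin{proof}
For $\Gamma_{g}$ both facts are in \cite[Kapitel I, \S 3]{Fr}
(for (2), take a power of the product of the even theta constants).
We pass to $\Gamma$ through $\Gamma'=\Gamma\cap\Gamma_{g}$.

(1) A form $F\in S_{k}(\Gamma)$ is a root of
\begin{equation*}
\prod_{\gamma\in\Gamma'\backslash\Gamma_{g}}(T-F|\gamma)=T^{e}+F_{1}T^{e-1}+\cdots+F_{e},
\qquad F_{i}\in S_{ik}(\Gamma_{g}).
\end{equation*}
Hence $\|F\|^{e}\leq\sum_{i}\|F_{i}\|\,\|F\|^{e-i}$ with all $\|F_{i}\|$ bounded,
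and so $\|F\|$ is bounded.

(2) Take a cusp form $G_{0}\neq0$ for $\Gamma_{g}$ and put
$G=\prod_{\gamma\in\Gamma'\backslash\Gamma}(G_{0}|\gamma)^{w}$.
This is a nonzero modular form for $\Gamma$ whose weight is a positive multiple of $w$.
Since $\|G\|$ is bounded, $G$ is a cusp form by \eqref{eqn: det}.
\end{proof}

%%%%% Criteria

\section{$L^{2/m}$ criteria}\label{sec: criterion}

Here we relate integrability first to pole order and then to cuspidality.
Throughout the section $m\geq1$.

\subsection{Pole order}

The two lemmas below are well known (cf.~\cite{Sa}, \cite[\S 6 and \S 8.2]{Ma}).

\begin{lemma}\label{lem: pole}
Let $P\subset\C^{d}$ be a polydisc centered at $0$
and $\varphi$ a holomorphic function on $P-\{s_{1}=0\}$.
If $|\varphi|^{2/m}$ is integrable, then $s_{1}^{m-1}\varphi$ extends holomorphically to $P$.
\end{lemma}

\begin{proof}
Let $P'\Subset P$ be a smaller polydisc and let $\delta>0$ be small.
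For $s\in P'$ with $0<|s_{1}|<\delta$,
apply the mean value inequality to the plurisubharmonic function $|\varphi|^{2/m}$
on the polydisc with center $s$ and radii $(|s_{1}|/2, \delta, \dots, \delta)$.
This gives
\begin{equation*}
|s_{1}^{m}\varphi(s)|^{2/m} \: \leq \:
c\int_{\{x\in P \, : \, 0<|x_{1}|<2|s_{1}|\}}|\varphi(x)|^{2/m}
\end{equation*}
with $c$ independent of $s$.
The right side tends to $0$ with $s_{1}$.
By the Riemann extension theorem,
$s_{1}^{m}\varphi$ is holomorphic on $P$ and vanishes on $\{s_{1}=0\}$.
\end{proof}

\begin{lemma}\label{lem: klt}
Let $\Delta$ be a reduced divisor on a normal analytic space $U$
such that $(U, (1-m^{-1})\Delta)$ is klt,
and let $\omega\in H^{0}(U, K_{U}^{\otimes m}((m-1)\Delta))$.
Then $|\omega|^{2/m}$ is integrable near every point of $U$.
\end{lemma}

\begin{proof}
After shrinking $U$, some positive multiple $r(mK_{U}+(m-1)\Delta)$ is Cartier
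with a generator $\sigma$, and $\omega^{\otimes r}=\psi\sigma$ with $\psi$ holomorphic.
By the definition of klt (\cite[\S 2.3]{KM}),
on a log resolution $\pi\colon U'\to U$
the form $\pi^{\ast}\sigma$ has divisor $rm\sum_{i}a_{i}E_{i}$,
where $\sum_{i}E_{i}$ has simple normal crossings and all $a_{i}>-1$.
So in suitable local coordinates the density of $|\pi^{\ast}\omega|^{2/m}$
is at most a constant times $\prod_{i}|s_{i}|^{2a_{i}}$, which is locally integrable.
As $\pi$ is proper, the lemma follows.
\end{proof}

\subsection{Cuspidality}

Applying Lemma \ref{lem: pole} on the chart ${\B}$, we obtain a test for cusp forms.
Note that for $F\in M_{wm}(\Gamma)$ we have
\begin{equation}\label{eqn: density}
\|F\|^{2/m}\,{\volD}=|F|^{2/m}(\det\im\tau)^{n}\,|d\tau|^{2}.
\end{equation}

\begin{proposition}\label{prop: cuspidal}
Let $F\in M_{wm}(\Gamma)$.
Suppose that each irreducible component of $\Delta_{A}$ meets an open set $V\subset{\AGcpt}$
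with $\int_{V\cap{\AG}}\|F\|^{2/m}{\volD}<\infty$.
Then $F$ is a cusp form.
\end{proposition}

\begin{proof}
Fix any symplectic basis.
By (T), some point of ${\B}_{0}$ is mapped by $p$ into such an open set $V$.
Take a polydisc $P\subset{\B}$ centered at this point, so small that $p(P)\subset V$,
the fibers of $p|_{P}$ have bounded cardinality,
and $\det\im\tau\geq1$ on $P-{\B}_{0}$.
Then \eqref{eqn: density} is integrable on $P-{\B}_{0}$,
and hence so is $|F|^{2/m}|d\tau|^{2}$.
Since $dt=(h/2\pi i)\,dq/q$, this says that
$|q^{-m}F|^{2/m}$ is integrable in the coordinates $(\tau', u, q)$.
By Lemma \ref{lem: pole}, $F/q$ is holomorphic on $P$.
So $F$ vanishes on $P\cap{\B}_{0}$,
and on all of ${\B}_{0}$ by the identity theorem.
\end{proof}

%%%%% Proof of Theorem 1.1

\section{Proof of Theorem \ref{thm: interior}}\label{sec: proof 1.1}

We now construct the forms $\omega_{F}$ and compute their $L^{2/m}$ norm.
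The arguments follow \cite[\S 7]{Ma}.

\subsection{Proof of \eqref{eqn: interior}}

We claim that $\tilde{\Gamma}$ acts freely on ${\E}$
outside an analytic set of codimension $\geq2$.
By proper discontinuity it is enough to consider one element $(\lambda, \gamma)\neq1$.
If $\gamma=1$, it has no fixed point.
If $\gamma=-1$, it fixes one point in each fiber of ${\E}\to{\D}$,
and these fibers have dimension $gn\geq2$.
If $\gamma\neq\pm1$, the points $\tau$ fixed by $\gamma$ form a proper analytic subset of ${\D}$.
On the fiber over such a $\tau$ our element acts by an affine map
whose linear part is $\iota_{\tau}\gamma\iota_{\tau}^{-1}\neq1$ on each factor,
so its fixed points there form a proper analytic subset too.
This proves the claim.

By Hartogs' theorem, applied on ${\E}$ and on the regular locus of ${\XG}$,
the $m$-canonical forms on ${\XG}$ are therefore
the $\tilde{\Gamma}$-invariant holomorphic forms $F(\tau, z)\,\eta^{\otimes m}$ on ${\E}$.
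By \eqref{eqn: eta} and the compactness of $\C^{g}/\iota_{\tau}(\Lambda)$,
invariance under $\Lambda^{n}$ means that $F$ is independent of $z$.
Invariance under $\Gamma$ then means that $F\in M_{wm}(\Gamma)$.
Thus
\begin{equation*}
\omega_{F}=F\cdot\eta^{\otimes m}
\end{equation*}
defines the ring isomorphism \eqref{eqn: interior}.
It does not depend on the symplectic basis,
because \eqref{eqn: eta} holds for all $\gamma\in\Sp(2g, \Q)$.
\qed

\subsection{Proof of \eqref{eqn: canonical}}

The following formula is needed here for $m=1$, and in \S \ref{sec: proof 1.2} for all $m$.

\begin{proposition}\label{prop: Fubini}
There is a constant $c>0$ such that for $m\geq1$, $F\in M_{wm}(\Gamma)$
and every open set $V\subset{\AG}$,
\begin{equation*}
\int_{f^{-1}(V)}|\omega_{F}|^{2/m}=c\int_{V}\|F\|^{2/m}\,{\volD}.
\end{equation*}
In particular, $\int_{{\XG}}|\omega_{F}|^{2/m}<\infty$ when $F$ is a cusp form.
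\end{proposition}

\begin{proof}
The fiber of $f$ over a general point $[\tau]$ is the torus $(\C^{g}/\iota_{\tau}(\Lambda))^{n}$,
divided by $\pm1$ if $-1\in\Gamma$.
Its volume for $|dz|^{2}$ is $c\,(\det\im\tau)^{n}$ with $c$ independent of $\tau$.
Integrating $|\omega_{F}|^{2/m}=|F|^{2/m}|d\tau|^{2}|dz|^{2}$ along the fibers,
we obtain $c$ times \eqref{eqn: density}.
The last assertion follows from Lemma \ref{lem: cusp} (1),
since ${\AG}$ has finite volume.
\end{proof}

Let $X$ be a smooth projective model of ${\XG}$.
If $F\in S_{w}(\Gamma)$, then $\omega_{F}$ is a square integrable canonical form
on a Zariski open set of $X$.
By Lemma \ref{lem: pole} with $m=1$ and Hartogs' theorem, it is holomorphic on $X$.

Conversely, the birational map ${\XG}\dashrightarrow X$ is defined in codimension $1$,
so a canonical form on $X$ pulls back to $\omega_{F}$ for some $F\in M_{w}(\Gamma)$.
This form is square integrable because $X$ is compact.
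By Proposition \ref{prop: Fubini} and Proposition \ref{prop: cuspidal},
with $V={\AGcpt}$ for any $\Sigma$, we find that $F$ is a cusp form.
\qed

%%%%% Proof of Theorem 1.2

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof 1.2}

Let $X\supset{\XG}$ be as in Theorem \ref{thm: main}.
We treat the cusp forms first and deduce the general case from them.

\subsection{Proof of (1) and (2)}

A meromorphic form on $X$ is determined by its restriction to ${\XG}$.
In view of \eqref{eqn: interior}, we only have to show that
for $F\in M_{wm}(\Gamma)$ the form $\omega_{F}$ extends to
a section of $K_{X}^{\otimes m}(m\Delta_{X})$,
and to a section of $K_{X}^{\otimes m}((m-1)\Delta_{X})$ if $F$ is a cusp form.
By Hartogs' theorem we may ignore analytic subsets of codimension $\geq2$.
So we work in a coordinate polydisc $P$ of the regular locus of $X$
in which the complement of ${\XG}$ is $\{s_{1}=0\}$.
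There we write
\begin{equation*}
\omega_{F}=\varphi_{F}\cdot(ds_{1}\wedge\cdots\wedge ds_{d})^{\otimes m},
\end{equation*}
with $\varphi_{F}$ holomorphic on $P-\{s_{1}=0\}$.
The map $F\mapsto\varphi_{F}$ is multiplicative,
and $\varphi_{F}\not\equiv0$ when $F\neq0$.

If $F$ is a cusp form, $|\varphi_{F}|^{2/m}$ is integrable by Proposition \ref{prop: Fubini}.
Hence $s_{1}^{m-1}\varphi_{F}$ is holomorphic on $P$ by Lemma \ref{lem: pole}.
This proves (2).

Now let $F\in M_{wm}(\Gamma)$ be any nonzero form,
and take $G\in S_{wl}(\Gamma)$ as in Lemma \ref{lem: cusp} (2).
For every $N\geq0$ the product $F^{N}G$ is a cusp form of weight $w(Nm+l)$.
By what we have just shown,
\begin{equation*}
s_{1}^{Nm+l-1}\,\varphi_{F}^{N}\,\varphi_{G}
=(s_{1}^{m}\varphi_{F})^{N}\cdot(s_{1}^{l-1}\varphi_{G})
\end{equation*}
is holomorphic on $P$.
The cases $N=0, 1$ show that $s_{1}^{m}\varphi_{F}$ is meromorphic on $P$.
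Taking orders along $\{s_{1}=0\}$, we get
\begin{equation*}
N\ord(s_{1}^{m}\varphi_{F})+\ord(s_{1}^{l-1}\varphi_{G})\geq0
\qquad \textrm{for all } N\geq0.
\end{equation*}
Therefore $\ord(s_{1}^{m}\varphi_{F})\geq0$,
that is, $s_{1}^{m}\varphi_{F}$ is holomorphic on $P$.
This proves (1).
\qed

\subsection{Proof of (3)}

By \eqref{eqn: interior},
any element of $H^0(X, K_{X}^{\otimes m}((m-1)\Delta_{X}))$
is $\omega_{F}$ for some $F\in M_{wm}(\Gamma)$.
Take an irreducible component of $\Delta_{A}$ and a point $y$ on it as in the hypothesis.
By Lemma \ref{lem: klt}, the compact set $f^{-1}(y)$ has
an open neighborhood $U$ on which $|\omega_{F}|^{2/m}$ is integrable.
Since $X-U$ is compact, $V={\AGcpt}-f(X-U)$ is an open neighborhood of $y$,
and $f^{-1}(V)\subset U$.
Proposition \ref{prop: Fubini} now gives
\begin{equation*}
c\int_{V\cap{\AG}}\|F\|^{2/m}\,{\volD} \: \leq \: \int_{U}|\omega_{F}|^{2/m} \: < \: \infty.
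\end{equation*}
By Proposition \ref{prop: cuspidal}, $F$ is a cusp form.
Theorem \ref{thm: main} is proved.
\qed

\begin{remark}
For the application to the Kodaira dimension,
\cite[\S 9.2]{Ma} uses a version of (1) that is local on ${\AGcpt}$.
It follows from the global one.
Suppose that $f$ extends to $X\to{\AGcpt}$.
For sufficiently divisible $m$, the line bundle of weight $wm$ modular forms on ${\AGcpt}$
is the pullback of a very ample bundle on the Satake compactification (\cite{BB}, \cite{Mu}),
so it is generated by $M_{wm}(\Gamma)$.
Its sections are thus locally of the form $\psi F$, with $\psi$ holomorphic and $F\in M_{wm}(\Gamma)$.
By (1), the corresponding form $f^{\ast}\psi\cdot\omega_{F}$
has pole order at most $m$ along $\Delta_{X}$.
\end{remark}

%%%%% References

\end{document}
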